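# Intermittency on exclusion catalysts: dimensions three and four versus higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic Anderson model $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\mathbb Z^d$, where $\xi$ is simple symmetric exclusion in equilibrium. For $d=3$, Gärtner, den Hollander and Maillard found the asymptotics of the annealed Lyapunov exponents as $\kappa\to\infty$. They deduced intermittency for large $\kappa$ and conjectured it for all $\kappa$. We prove this conjecture, with a gap estimate of optimal order. We show that the model is also intermittent for all $\kappa$ in $d=4$, which disproves their conjecture that the exponents merge in every dimension $d\ge4$. In $d\geq5$ we prove that the exponents do merge, at a strictly increasing sequence of thresholds.

## 1 Introduction and main results

### 1.1 Model

Let $u$ solve
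$$\frac{\partial u}{\partial t}=\kappa\Delta u+\xi u\quad\text{on }\mathbb Z^d\times[0,\infty),\qquad u(\cdot,0)=1,$$
where $\kappa\ge0$ and $\Delta u(x)=\sum_{|e|=1}[u(x+e)-u(x)]$. The catalyst $\xi$ is the Markov process on $\{0,1\}^{\mathbb Z^d}$ with generator
$$L=\frac1{2d}\sum_{\{z,z'\}}(\Sigma_{zz'}-1).$$
The sum runs over nearest-neighbor bonds, and $\Sigma_{zz'}$ exchanges the states of $z$ and $z'$. The process starts from the Bernoulli product measure $\nu_\rho$ with $\rho\in(0,1)$, and $\mathbb E$ denotes the corresponding expectation.

### 1.2 Lyapunov exponents

The annealed Lyapunov exponents are
$$\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\mathbb E\,u(0,t)^p,\qquad p\in\mathbb N.$$
Gärtner, den Hollander and Maillard [6] showed that these limits exist and are continuous on $[0,\infty)$, and that they all equal $1$ when $d\le2$. For $d\ge4$ they showed that $\kappa[\lambda_p(\kappa)-\rho]$ has a limit as $\kappa\to\infty$ that does not depend on $p$. For $d=3$ they proved in [7] that
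$$\lim_{\kappa\to\infty}\kappa[\lambda_p(\kappa)-\rho]=\tfrac16\rho(1-\rho)G+[6\rho(1-\rho)p]^2\mathcal P_3, \tag{1.1}$$
where $G$ is the Green function of simple random walk at the origin and $\mathcal P_3>0$ is the polaron constant. The analogous formula for a catalyst of independent random walks is due to Gärtner and den Hollander [5].

### 1.3 Intermittency

For $p\ge2$ put
$$I_p=\{\kappa\ge0:\lambda_p(\kappa)>\lambda_{p-1}(\kappa)\}.$$
The model is *intermittent* at $\kappa$ if $\kappa\in I_p$ for all $p\geq2$. This holds for small $\kappa$ when $d\ge3$ by [6], and for large $\kappa$ when $d=3$ by (1.1). Two conjectures were made in [6, Section 1.4], and the first is repeated in [7, Section 1.3]:

* **(A)** In $d=3$ the model is intermittent for all $\kappa$.
* **(B)** In $d\ge4$, $I_p=[0,\kappa_p)$ for a sequence $0<\kappa_2<\kappa_3<\cdots$ of finite thresholds.

To our knowledge both have remained open. Later work treats, for instance, finitely many catalysts [2] and scaling limits [4].

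Throughout, $d\ge3$. The positive constants $c,C$ depend only on $d$ and $\rho$, while $c_p,C_p$ may also depend on $p$.

**Theorem 1.1.** *Let $d=3$. For all $\kappa\ge0$ and $p\ge2$,*
$$\lambda_p(\kappa)-\lambda_1(\kappa)\ge c\min\Big\{1,\frac{p^2}{1+\kappa}\Big\}.$$
*The model is intermittent for all $\kappa$.*

This proves (A). By (1.1), the order $p^2/\kappa$ is optimal.

**Theorem 1.2.** *Let $d=4$. For all $\kappa\ge0$,*
$$\lambda_2(\kappa)-\lambda_1(\kappa)\ge \exp[-C(1+\kappa)^2].$$
*The model is intermittent for all $\kappa$.*

Thus (B) is false in $d=4$.

**Theorem 1.3.** *Let $d\ge5$ and $p\ge2$.*

1. *$[0,cp^{2/(d-2)}]\subset I_p\subset[0,Cp^2)$. For $\kappa\ge Cp^2$ we have $\lambda_1=\dots=\lambda_p$ and $\sup_t\mathbb Eu(0,t)^p/(\mathbb Eu(0,t))^p<\infty$.*
2. *The closure of $I_p$ is contained in $I_{p+1}$. Hence the thresholds $\kappa_p=\sup I_p$ satisfy $0<\kappa_2<\kappa_3<\cdots<\infty$.*

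Consequently, intermittency holds for all $\kappa$ if and only if $d\in\{3,4\}$. One part of (B) remains open in $d\ge5$: we do not prove that $I_p$ is an interval. We also have no matching upper bound in Theorem 1.2.

The mechanism is a competition between two scales. Walks that share a box of radius $R$ gain order $R^{2-d}$ per unit time by raising the catalyst density in the box. Keeping a walk in the box costs at most order $\kappa R^{-2}$. The gain wins for large $R$ in $d=3$. In $d=4$ the two orders agree, but the catalyst slows the walk down so much that on suitable scales the cost is only $o(R^{-2})$.

### 1.4 Outline

Section 2 reduces the theorems to four propositions and derives bounds that hold for arbitrary paths of the walks. These bounds rest on the theory of stable polynomials of Borcea, Brändén and Liggett [1].

Section 3 obtains the gain by sprinkling extra catalyst particles. Changes of measure of this kind are familiar from directed polymers, see Lacoin [8].

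Section 4 treats $d=4$. It uses a commutator argument in the style of Mermin and Wagner [9] and a version of the pull-through formula of quantum field theory. The slowing down of a tracer by a Gaussian field was studied non-rigorously by Dean and Démery [3].

Section 5 treats $d\ge5$ by Khas'minskii and Birman–Schwinger arguments. The infrared bound used there has a counterpart in Polzer's renewal formula for the Fröhlich polaron [10].

## 2 Reduction to four propositions

Section 2.1 fixes the notation. Section 2.2 states the propositions and deduces the theorems. Section 2.3 contains three preparatory lemmas. By continuity of $\lambda_p$ we may assume $\kappa>0$.

### 2.1 Key objects

Let $B_R=[-R,R]^d\cap\mathbb Z^d$. Let $p_t$ be the heat kernel of $\frac1{2d}\Delta$. Its Fourier transform is $e^{-t\omega(k)}$ with $\omega(k)=1-\frac1d\sum_l\cos k_l$, and $\int dk$ denotes the normalized integral over $[-\pi,\pi]^d$. We use the standard estimates
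$$\|p_t\|_r\le C(1+t)^{-\frac d2(1-\frac1r)},\quad \|\nabla p_t\|_\infty\le C(1+t)^{-\frac{d+1}2},\quad \|p_t\|_\infty=p_t(0)\ge c(1+t)^{-\frac d2}.$$
The inner product of $L^2(\nu_\rho)$ is $\langle\cdot,\cdot\rangle$, and $V_z(\eta)=\eta(z)-\rho$.

**Sources.** A *source of order $p$* on $[0,t]$ is a function $K_s(z)=\sum_{j=1}^p1\{X^j_s=z\}$, where the $X^j$ are piecewise constant paths. Put $V(K_s)=\sum_zK_s(z)V_z$ and
$$f^K(\eta)=\mathbb E_\eta\exp\int_0^tV(K_s)(\xi_s)\,ds,\qquad Z(K)=\langle1,f^K\rangle,\qquad g^K=C_*\int_0^tp_{1+s}*K_s\,ds,$$
where $C_*=1/\min_{|e|\le1}p_1(e)$. The heat kernel estimates give
$$\|g^K\|_\infty\le Cp,\qquad \|g^K\|_3\le Cp\ \ (d\ge4),\qquad\|g^K\|_2\le Cp\ \ (d\ge5).\tag{2.1}$$
Let $\mathcal C_p$ be the cone of mixtures $\int f^K\,\Pi(dK)$, where $\Pi$ is a finite measure on sources of order $p$ and bounded duration.

For $s\in[0,t]$, let $f_s^-,g^-_s$ belong to the past source $(K_{s-r})_{r\le s}$, and $f_s^+,g_s^+$ to the future source $(K_{s+r})_{r\le t-s}$. By reversibility and the Feynman–Kac formula,
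$$Z(K)=\langle f_s^-,f_s^+\rangle,\qquad\partial_sf^\mp_s=\pm(L+V(K_s))f_s^\mp.\tag{2.2}$$
We write $Z_{[s,t]}(\mathbf X)$ for $Z$ evaluated on the paths $\mathbf X=(X^1,\dots,X^p)$ restricted to $[s,t]$.

**Operators.** Under $\mathrm P_{\mathbf x}$, let $\mathbf X$ consist of independent walks with generator $\kappa\Delta$ started at $\mathbf x$. Then $\mathbb Eu(0,t)^p=e^{p\rho t}\,\mathrm E_{\mathbf 0}Z_{[0,t]}(\mathbf X)$. On $\ell^2(\mathbb Z^{dp};L^2(\nu_\rho))$ define
$$H_p=L+\sum_{j=1}^p(\kappa\Delta_j+V_{x_j}),\qquad\mu_p=p(\lambda_p-\rho)\geq0,\qquad\mathcal A_p=\mu_p-H_p.$$
For bounded $W:\mathbb Z^{dp}\to\mathbb R$,
$$\lim_{t\to\infty}\frac1t\log\mathrm E_{\mathbf0}\Big[Z_{[0,t]}(\mathbf X)e^{\int_0^tW(\mathbf X_s)ds}\Big]=\sup\operatorname{Sp}(H_p+W).\tag{2.3}$$
Moreover, the normalized vectors $e^{t(H_p+W)}(\delta_{\mathbf0}\otimes1)$ maximize the quadratic form of $H_p+W$ as $t\to\infty$. This is the standard argument of [6, Section 2.2]. For the upper bound, confine the walks to $B_{t^2}$. For the lower bound, note that bounded finitely supported vectors are dense, and each is dominated by a multiple of $e^{H_p+W}(\delta_{\mathbf0}\otimes1)$. In particular, $\mathcal A_p\ge0$.

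Let $\tau_x$ be the shift on $L^2(\nu_\rho)$ with $\tau_xV_0=V_x$. On functions $x\mapsto e^{\mathrm ik\cdot x}\tau_x\Psi$, the operator $\mathcal A_1$ acts through
$$\tilde{\mathcal A}_k=\mu_1-L-V_0-\kappa\sum_{|e|=1}(e^{\mathrm ik\cdot e}\tau_e-1).$$
Write $\tilde{\mathcal A}=\tilde{\mathcal A}_0$. The quantity $\langle1,e^{-t\tilde{\mathcal A}}1\rangle=e^{-\mu_1t}\mathrm E_0Z_{[0,t]}(X)$ has exponential growth rate zero. Domination of bounded functions by constants therefore gives $\tilde{\mathcal A}\ge0$. By the spectral theorem,
$$\Phi=e^{-T\tilde{\mathcal A}}1/\|e^{-T\tilde{\mathcal A}}1\|\in\mathcal C_1\quad\text{satisfies}\quad\|\tilde{\mathcal A}\Phi\|\to0\ \text{ as }T\to\infty.\tag{2.4}$$

**Convexity.** Put $\mu_0=0$ and $\gamma_n=\mu_{n+1}-2\mu_n+\mu_{n-1}$. Hölder's inequality gives $\gamma_n\ge0$. The three quantities
$$p(p-1)(\lambda_p-\lambda_{p-1})=\sum_{n=1}^{p-1}n\gamma_n,\quad p(\lambda_p-\lambda_1)=\sum_{n=1}^{p-1}(p-n)\gamma_n,\quad\mu_p-\mu_{p-1}-\mu_1=\sum_{n=1}^{p-1}\gamma_n\tag{2.5}$$
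are therefore all positive or all zero.

### 2.2 Key propositions

Call $F\in\ell^2(\mathbb Z^d;L^2(\nu_\rho))$ *$R$-localized* if $\|F\|\le1$ and $\|1_{B_R}F\|^2\ge\frac12$.

**Proposition 2.1.** *There is $c_*=c_*(d,\rho)>0$ with the following property. Let $p\ge2$, $R\ge1$ and $\alpha=c_*\min\{1,pR^{2-d}\}$. If some $R$-localized $F$ satisfies $\langle F,\mathcal A_1F\rangle\le\alpha/4$, then $\lambda_p-\lambda_1\ge\alpha$.*

**Proposition 2.2.** *Let $d=4$ and $\varepsilon\in(0,1)$. There are $R\in[2,\exp(C(1+\kappa)^2\varepsilon^{-2})]$ and an $R$-localized $F$ with $\langle F,\mathcal A_1F\rangle\le\varepsilon R^{-2}$.*

**Proposition 2.3.** *Let $d\ge5$ and $\kappa\ge Cp^2$. Then $\sup_t\mathbb Eu(0,t)^p/(\mathbb Eu(0,t))^p<\infty$.*

**Proposition 2.4.** *Let $d\ge5$ and $p\ge2$, and let $\mathcal I\subset(0,\infty)$ be compact. Then $\gamma_p$ is bounded away from zero on $I_p\cap\mathcal I$.*

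*Proof of Theorems 1.1–1.3.* Choose an $\ell^2$-normalized $\psi$ supported in $B_R$ with $(\psi,-\Delta\psi)\le CR^{-2}$. Then $F(x)=\psi(x)\tau_x\Phi$ satisfies
$$\langle F,\mathcal A_1F\rangle\le\langle\Phi,\tilde{\mathcal A}\Phi\rangle+\kappa(\psi,-\Delta\psi).$$
By (2.4) and Proposition 2.1, there is a constant $C'$ such that
$$C'\kappa R^{-2}\le\min\{1,pR^{2-d}\}\quad\Longrightarrow\quad\lambda_p-\lambda_1\ge c_*\min\{1,pR^{2-d}\}.\tag{2.6}$$
For $d=3$, take $R=\max\{p,C'(1+\kappa)/p\}$. This gives the bound in Theorem 1.1. For $d=4$, combine Propositions 2.1 and 2.2 with $p=2$ and $\varepsilon=\min\{c_*,1\}/2$. In both cases (2.5) yields intermittency.

For $d\ge5$, the choice $R=p^{1/(d-2)}$ in (2.6) gives the first inclusion in Theorem 1.3(1), and Proposition 2.3 gives the rest. By Proposition 2.4 and continuity, $\gamma_p>0$ at every nonzero point of $\overline{I_p}$. Hence $\overline{I_p}\subset I_{p+1}$ by (2.5). Since $I_{p+1}$ is open in $[0,\infty)$ and contains $\kappa_p$, we get $\kappa_{p+1}>\kappa_p$. ∎

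### 2.3 Preparatory lemmas

Put $\sigma=\sqrt{\rho(1-\rho)}$, $\beta=\sqrt{(1-\rho)/\rho}$ and $\chi_z=V_z/\sigma$. The products $\chi_A=\prod_{z\in A}\chi_z$ over finite sets $A$ form an orthonormal basis. Write $f[A]=\langle\chi_A,f\rangle$, and write $f\preceq f'$ if $f[A]\le f'[A]$ for all $A$. Define
$$a_z\chi_A=1\{z\in A\}\chi_{A\setminus\{z\}},\qquad n_z=a_z^*a_z.$$
Then
$$a_zf=\sigma\big(f|_{\eta(z)=1}-f|_{\eta(z)=0}\big),\qquad V_z=\sigma(a_z+a_z^*)+(1-2\rho)n_z.\tag{2.7}$$
On the coefficients $f[A]$, the operator $L$ acts as the exclusion generator on finite sets.

In the graphical representation, each bond carries links at rate $1/2d$, and the state $\xi_0(z)$ is transported along a *stirring path* $Y^z$. Given the links, put $\ell_z=\int_0^tK_s(Y_s^z)ds$. Then $f^K$ is the average over the links of
$$\prod_ze^{\ell_zV_z}=\text{const}\cdot\prod_z(1+m_z\chi_z),\qquad0\le m_z\le\beta\min\{1,\ell_z\}.\tag{2.8}$$
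So every $f\in\mathcal C_p$ is increasing, satisfies $f\succeq0$, and has $\sum_Ar^{|A|}f[A]<\infty$ for all $r>0$. This summability justifies the termwise computations below.

A polynomial is *stable* if it has no zero at which all variables lie in the open upper half-plane. We use two facts about polynomials $P_f(w)=\sum_Af[A]\prod_{z\in A}w_z$ in finitely many variables with $f\succeq0$:

* Symmetric exclusion on a finite set, acting on the coefficients, preserves stability [1, Proposition 5.1].
* If $P_f$ is stable, then $f[A\cup A']f[A\cap A']\le f[A]f[A']$ for all $A,A'$ [1, Theorem 4.1 and Section 2.1].

**Lemma 2.5.** *For every source $K$ and all $z,z'$ with $|z-z'|\le1$,*
$$a_{z'}f^K\preceq\beta\big(1-e^{-g^K(z)}\big)(1-n_{z'})f^K.$$
*In particular, $a_{z'}f^K\preceq\beta\min\{1,g^K(z)\}f^K$.*

*Proof.* First restrict the exclusion process to a finite box containing the paths. By Trotter's formula, $f^K$ is a limit of functions obtained from $1$ by applying operators $e^{rL}$ and $e^{rV_z}$ with $r\geq0$. The former preserve stability.

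The operator $e^{rV_z}$ acts on the span of $1,\chi_z$ by a positive definite matrix $(m_{ij})$ with nonnegative entries. It therefore replaces $w_z$ in $P_f$ by $(m_{01}+m_{11}w_z)/(m_{00}+m_{01}w_z)$ and multiplies the result by the denominator. This Möbius map preserves the upper half-plane, so stability is again preserved.

By Hurwitz's theorem, $P_{f^K}$ is stable. Letting the box grow, we obtain for $f=f^K$
$$f[A\cup\{z\}]\,f[\emptyset]\le f[A]\,f[\{z\}],\qquad z\notin A.\tag{2.9}$$

It remains to bound the one-point coefficients. Let
$$\varrho_s(z)=\rho+\sigma f_s^-[\{z\}]/f_s^-[\emptyset].$$
This is the mean of $\eta(z)$ under the probability measure proportional to $f_s^-\nu_\rho$. By (2.9), distinct sites are negatively correlated under this measure. Hence (2.2) gives
$$\partial_s\varrho_s(z)=\tfrac1{2d}\Delta\varrho_s(z)+\sum_yK_s(y)\operatorname{Cov}(\eta(y),\eta(z))\le\tfrac1{2d}\Delta\varrho_s(z)+K_s(z)(1-\varrho_s(z)).$$
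The Feynman–Kac formula and Jensen's inequality yield
$$1-\varrho_s(z')\ge(1-\rho)\exp\Big[-\int_0^s(p_r*K_{s-r})(z')\,dr\Big]\ge(1-\rho)e^{-g_s^-(z)},$$
where we use $p_r(z'-x)\le C_*p_{1+r}(z-x)$. Thus $f_s^-[\{z'\}]\le\beta(1-e^{-g^-_s(z)})f_s^-[\emptyset]$. Every source is the past source of its time reversal, so (2.9) completes the proof. ∎

**Lemma 2.6.** *For $f,f'\in\mathcal C_p$ and all $z$,*
$$\langle f,(1-\eta(z))f'\rangle\ge c_p\langle f,f'\rangle.\tag{2.10}$$
*If $d\ge5$, then*
$$f[\emptyset]f'[\emptyset]\le\langle f,f'\rangle\le C_pf[\emptyset]f'[\emptyset],\qquad Z_{[0,t]}(\mathbf X)\le C_pZ_{[0,s]}(\mathbf X)Z_{[s,t]}(\mathbf X).\tag{2.11}$$

*Proof.* By bilinearity we may take $f=f^K$ and $f'=f^{K'}$. Write $g,g'$ for the associated potentials, and put $f_0=(1-n_z)f$, $f_0'=(1-n_z)f'$. Lemma 2.5 gives
$$f|_{\eta(z)=0}=f_0-\beta^{-1}a_zf\succeq e^{-g(z)}f_0,\qquad\langle f,f'\rangle\le(1+\beta^2)\langle f_0,f_0'\rangle.$$
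The first relation also holds for $f'$. Together with (2.1), this proves (2.10).

Iterating Lemma 2.5 gives $f[A]\le f[\emptyset]\prod_{z\in A}\beta g(z)$. Therefore
$$\langle f,f'\rangle\le f[\emptyset]f'[\emptyset]\exp(\beta^2\|g\|_2\|g'\|_2).$$
Now use (2.1), (2.2) and $f,f'\succeq0$. ∎

Put $G_t(x)=e^{-\mu_1t}\mathrm E_0[Z_{[0,t]}(X);X_t=x]$. Its Fourier transform is $\hat G_t(k)=\langle1,e^{-t\tilde{\mathcal A}_k}1\rangle$.

**Lemma 2.7** (infrared bound). *We have $\tilde{\mathcal A}_k\ge0$, $0\le\hat G_t(k)\le1$, and*
$$\int_0^\infty\hat G_t(k)\,dt\le\frac1{2d\kappa\,\omega(k)}.$$

*Proof.* For a complex local function $\Psi$, put $\Psi^\sharp=\sum_A|\Psi[A]|\chi_A$. In the basis $(\chi_A)$, the operators $L$, $V_0$ and $\tau_e$ have nonnegative off-diagonal entries, and $\tau_e1=1$. Hence
$$\langle\Psi,\tilde{\mathcal A}_k\Psi\rangle\ge\langle\Psi^\sharp,\tilde{\mathcal A}\Psi^\sharp\rangle+2d\kappa\,\omega(k)|\Psi[\emptyset]|^2\ge2d\kappa\,\omega(k)|\Psi[\emptyset]|^2.$$
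This extends to the whole form domain. Take $\Psi=(\tilde{\mathcal A}_k+\varepsilon)^{-1}1$ to get $\Psi[\emptyset]\le1/(2d\kappa\,\omega(k))$, and let $\varepsilon\downarrow0$. ∎

## 3 Proof of Proposition 2.1: sprinkling

Section 3.1 proves a quantitative form of the log-convexity of the moments, which is used again in Section 5. Section 3.2 applies it to a fixed box.

### 3.1 A sprinkling inequality

Fix $p\geq1$ and a finite measure $\Pi$ on paths on $[0,t]$. Put
$$v=\int\Pi(dX)\exp\int_0^t\xi_s(X_s)\,ds.$$
Let $\mathbb Q$ be the probability law of the links, $\xi_0$ and $X^1,\dots,X^p$ obtained by weighting the product of the catalyst law and $\Pi^{\otimes p}$ with $\exp\sum_j\int_0^t\xi_s(X_s^j)ds$.

Let $(\Lambda_s)_{s\le t}$ be a piecewise constant family of finite sets determined by $X^1,\dots,X^{p-1}$. Define
$$S=\{z:Y_s^z\in\Lambda_s\text{ for some }s\le t\},\qquad N=|S|,\qquad J=\int_0^t1\{X_s^p\in\Lambda_s\}\,ds.$$

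**Lemma 3.1.** *For $r>0$ and $\theta\in[0,1]$,*
$$\log\frac{\mathbb Ev^{p+r}}{\mathbb Ev^p}-r\log\frac{\mathbb Ev^p}{\mathbb Ev^{p-1}}\ge c_p\,r\theta\,\mathbb Q(J)-\frac{\theta^2}\rho\mathbb Q(N).$$

*Proof.* Write $\eta=\xi_0$ and $\ell_z(X)=\int_0^t1\{X_s=Y_s^z\}ds$. For fixed links,
$$v=v(\eta)=\int\Pi(dX)\exp\sum_z\eta(z)\ell_z(X).$$
Construct $\eta'$ from $\eta$ by filling each vacant site of $S$ independently with probability $\theta$.

Given the links and the paths, the $\eta(z)$ are independent under $\mathbb Q$, with means $\rho_z\in[\rho,1)$. Filling raises $\rho_z$ by $\theta(1-\rho_z)$. The resulting relative entropy is at most the $\chi^2$-distance $\theta^2(1-\rho_z)/\rho_z\le\theta^2/\rho$ per site of $S$. The entropy inequality gives
$$\log\mathbb Q(v^r)\ge r\,\mathbb Q(\log v(\eta'))-\theta^2\mathbb Q(N)/\rho.$$

Given instead the links and $\eta$, the paths are i.i.d. with law proportional to the integrand of $v(\eta)$. Let $\bar\ell_z$ be the mean of $\ell_z$ under this law. By Jensen's inequality,
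$$\log v(\eta')\ge\log v(\eta)+\sum_z(\eta'(z)-\eta(z))\bar\ell_z.$$
The set $S$ does not depend on $X^p$. So the expectation of the last sum is
$$\theta\,\mathbb Q\Big(\sum_{z\in S}(1-\eta(z))\ell_z(X^p)\Big)\ge\theta\,\mathbb Q\Big(\int_0^t1\{X^p_s\in\Lambda_s\}(1-\xi_s(X_s^p))\,ds\Big)\ge c_p\theta\,\mathbb Q(J).$$
In the last step we condition on the paths and apply (2.10) to $f_s^-$ and $f_s^+$. Finally,
$$\mathbb Q(v^r)=\frac{\mathbb Ev^{p+r}}{\mathbb Ev^p},\qquad\mathbb Q(\log v)\ge-\log\mathbb Q(v^{-1})=\log\frac{\mathbb Ev^p}{\mathbb Ev^{p-1}}.\qquad∎$$

### 3.2 Application to a box

We use Lemma 3.1 with a single path, $r=p-1$, $\Lambda_s=B_R$ and $\Pi=e^{\alpha J}\mathrm P_0$.

The assumption on $F$ gives $\sup\operatorname{Sp}(H_1+\alpha1_{B_R})\ge\mu_1+\alpha/4$. By (2.3), $\log\mathbb Ev\ge(\lambda_1+\alpha/4)t-o(t)$. Since $-\alpha\mathbb Q(J)\le\log\mathbb Q(e^{-\alpha J})=\log(\mathbb Eu(0,t)/\mathbb Ev)$, it follows that
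$$\mathbb Q(J)\ge t/4-o(t).\tag{3.1}$$

To bound $N$, let $h(z)=h_0(z/R)$, where $0\le h_0\le1$ is smooth, compactly supported, and equal to $1$ on $[-1,1]^d$. Give a stirring path the value $1$ if it has already visited $B_R$, and the value of $h$ at its current position otherwise. Let $\Xi_s$ be the sum of these values at time $s$. Then $N\le\Xi_t$ and $\Xi_0\le CR^d$.

Let $\zeta_s(x)$ indicate that the path at $x$ has not yet visited $B_R$. A link on $\{x,y\}$ changes $\Xi_s$ by $(\zeta_s(x)-\zeta_s(y))(h(y)-h(x))$. So the drift of $\Xi_s$ is $\frac1{2d}\sum_x\zeta_s(x)\Delta h(x)$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
$$\log\mathbb Ee^N\le CR^d+Ct\big(\|\Delta h\|_1+\|\nabla h\|_2^2\big)\le CR^d+CR^{d-2}t.$$
Since $1\le v/\Pi(1)\le e^t$, the law of the links under $\mathbb Q$ has density at most $e^t$. Thus
$$\mathbb Q(N)\le\log\mathbb Q(e^N)\le CR^d+CR^{d-2}t.\tag{3.2}$$

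Insert (3.1) and (3.2) into Lemma 3.1, divide by $pt$, and use $\mathbb Ev^p\le e^{p\alpha t}\mathbb Eu(0,t)^p$. This yields
$$\lambda_p+\alpha\ge\lambda_1+c\theta-C\theta^2R^{d-2}/p,$$
with $c,C$ independent of $\alpha$. Take $\theta=c'\min\{1,pR^{2-d}\}$ with $c'=\min\{1,c/(2C)\}$. The proposition follows with $c_*=cc'/4$. ∎

## 4 Proof of Proposition 2.2: four dimensions

In this section $d=4$. We compute the mean catalyst profile around the walk in two ways. Section 4.2 shows that, on average over many scales, it is as large as the profile of a source at rest. Section 4.3 shows that this forces the walk to move slowly. Section 4.4 turns this into a test function.

Fix $U\ge16$ and put $\Lambda=\sqrt{\log U}$. The symbol $o(1)$ refers to $T\to\infty$ in (2.4), with $\kappa$ and $U$ fixed, uniformly over time parameters in $[0,U]$.

### 4.1 Commutators

For real $h\in\ell^1(\mathbb Z^4)$ put
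$$a(h)=\sum_zh(z)a_z,\qquad b(h)=a(h)^*-a(h),\qquad b_z=a_z^*-a_z.$$
The $b(h)$ are antisymmetric, commute with each other, and have norm at most $\|h\|_1$.

By (2.7), the operator $Q_x=[a_x,V_x]$ is given by $(Q_xf)(\eta)=\sigma f(\eta^x)$, where $\eta^x$ is $\eta$ flipped at $x$. A computation on two sites shows that $a_z+a_{z'}$ commutes with $\Sigma_{zz'}$, and that
$$[a_z,\Sigma_{zz'}]=-(a_z-a_{z'})+2(a_zn_{z'}-a_{z'}n_z).$$
Consequently,
$$[a(h),L+V_x]=a(\tfrac18\Delta h)+h(x)Q_x+\mathcal N(h),\tag{4.1}$$
where
$$\mathcal N(h)=\tfrac14\sum_{\{z,z'\}}(h(z)-h(z'))(a_zn_{z'}-a_{z'}n_z).$$

**Lemma 4.1.** *For $f,f'\in\mathcal C_1$,*
$$\langle f,Q_xf'\rangle\ge c\langle f,f'\rangle,\qquad|\langle f,\mathcal N(h)f'\rangle|\le C\|\nabla h\|_\infty\langle f,f'\rangle,\qquad\|b(h)f\|\le C\|h\|_2\|f\|.$$

*Proof.* Since $f'$ is positive and increasing, $Q_xf'\ge\sigma(1-\eta(x))f'$ pointwise. So the first bound follows from (2.10).

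For the second, take $f=f^K$ and $f'=f^{K'}$. Lemma 2.5 gives
$$0\le\langle f,a_zn_{z'}f'\rangle=\langle a_{z'}f,a_za_{z'}f'\rangle\le\beta^3g^K(z)g^{K'}(z)^2\langle f,f'\rangle.$$
Sum over $z$ and its neighbors $z'$, using the $\ell^3$-bound in (2.1).

For the third, consider two products $\phi=\prod_z(1+m_z\chi_z)$ and $\phi'=\prod_z(1+m_z'\chi_z)$ as in (2.8). Put $y_z=(m_z-m_z')/(1+m_zm_z')\in[-\beta,\beta]$. Since $b_z^2=-1$,
$$\frac{\langle b(h)\phi,b(h)\phi'\rangle}{\langle\phi,\phi'\rangle}=\sum_zh(z)^2(1+y_z^2)-\Big(\sum_zh(z)y_z\Big)^2\le(1+\beta^2)\|h\|_2^2.$$
As $f$ is a positive mixture of such products, the claim follows by integration. ∎

### 4.2 A sum rule

Put
$$q=\langle\Phi,Q_0\Phi\rangle\in[0,C],\qquad M(h)=\langle\Phi,a(h)\Phi\rangle.$$
From now on $h=\int_0^Ur\,p_r\,dr$. Let $\tau_l$ be the unit shift in direction $l$, acting also on functions on $\mathbb Z^4$, so that $\tau_lb(h)=b(\tau_lh)\tau_l$. Put $h_l=h-\tau_lh$. Since $0\le\hat h\le\min\{\omega^{-2},U^2\}$, the gradient estimate for $p_r$ and Plancherel's formula give
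$$\|\nabla h\|_\infty\le C,\qquad\|\nabla h_l\|_2^2\le C\int dk\,\min\{\omega^{-2},\omega^2U^4\}\le C\Lambda^2.\tag{4.2}$$

**Lemma 4.2.** $\ q\,h(0)-M(-\frac18\Delta h)\le C(1+\kappa)\Lambda+o(1)$.

*Proof.* By (2.4), $\langle\Phi,[a(h),\tilde{\mathcal A}]\Phi\rangle=o(1)$. By (4.1), (4.2) and Lemma 4.1, the left-hand side of the claim is therefore at most
$$C+o(1)+\kappa\Big|\sum_{|e|=1}\langle\Phi,[a(h),\tau_e]\Phi\rangle\Big|.$$
Put $\Psi_l=b(h_l)\Phi$ and $j_l=\langle\Psi_l,(\tau_l-\tau_l^{-1})\Phi\rangle$. Antisymmetry gives $\langle b(h)\Phi,\tau_l^{-1}\Phi\rangle=-\langle b(\tau_lh)\Phi,\tau_l\Phi\rangle$, and likewise for $h_l$. Hence
$$\sum_e\langle\Phi,[a(h),\tau_e]\Phi\rangle=\sum_e\langle b(h)\Phi,\tau_e\Phi\rangle=\sum_l\langle\Psi_l,\tau_l\Phi\rangle=\frac12\sum_l\Big(j_l+\langle b(h_l-\tau_lh_l)\Phi,\tau_l\Phi\rangle\Big).$$
The last inner product is at most $C\Lambda$ in absolute value, by Lemma 4.1 and (4.2). It remains to bound $\kappa|j_l|$.

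Write $b=b(h_l)$. By (2.4),
$$\langle\Psi_l,\tilde{\mathcal A}\Psi_l\rangle=\tfrac12\langle\Phi,[b,[b,\tilde{\mathcal A}]]\Phi\rangle+o(1).$$
The double commutators are
$$\begin{aligned}[b,[b,\Sigma_{zz'}]]&=(h_l(z)-h_l(z'))^2[b_z,[b_z,\Sigma_{zz'}]],\\ [b,[b,V_0]]&=h_l(0)^2[b_0,[b_0,V_0]],\\ [b,[b,\tau_e]]&=b(h_l-\tau_eh_l)^2\tau_e.\end{aligned}$$
Estimate the first two in operator norm, and the third by Lemma 4.1 applied to $\Phi$ and $\tau_e\Phi$. With (4.2) this gives
$$\langle\Psi_l,\tilde{\mathcal A}\Psi_l\rangle\le C(1+\kappa)\Lambda^2+o(1).\tag{4.3}$$

Choose $y>0$, independent of $T$, with $y\|h_l\|_1\le1$ and $y\Lambda\le1$. Let $k$ have the single nonzero coordinate $k_l=\pm y\Lambda$, with the sign of $j_l$. Testing $\tilde{\mathcal A}_k\ge0$ on $\Phi+\mathrm iy\Psi_l$ gives
$$0\le o(1)+y^2\langle\Psi_l,\tilde{\mathcal A}\Psi_l\rangle+2\kappa k_l^2-2\kappa y\,j_l\sin k_l.$$
Since $|\sin k_l|\ge y\Lambda/2$, (4.3) yields $\kappa|j_l|\le C(1+\kappa)\Lambda+o(1)$. ∎

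### 4.3 The displacement of the walk

Let $F_t=e^{-t\mathcal A_1}(\delta_0\otimes\Phi)$. Then $F_t(x)\in\mathcal C_1$ and $\sum_x\|F_t(x)\|\le e^t$. Define
$$\pi_t(x)=\langle F_t(x),\tau_x\Phi\rangle\geq0,\qquad\tilde\pi_t(x)=\langle F_t(x),Q_x\tau_x\Phi\rangle.$$
Since $\sum_x\tau_{-x}F_t(x)=e^{-t\tilde{\mathcal A}}\Phi$, (2.4) and Lemma 4.1 give
$$1-o(1)\le\sum_x\pi_t(x)\le1,\qquad\sum_x\tilde\pi_t(x)=q+o(1),\qquad\tilde\pi_t\ge c\,\pi_t.\tag{4.4}$$
We measure the spread of $\pi_t$ by
$$\mathcal D(t,s)=\sum_x\pi_t(x)[p_s(0)-p_s(x)]\ge0.$$

**Lemma 4.3.** $\ \displaystyle\int_0^U\!\!\int_0^U\mathcal D(t,r+t)\,dt\,dr\le C(1+\kappa)\Lambda+o(1)$.

*Proof.* Fix $r\in[0,U]$ and put
$$\varphi(t)=\sum_x\langle F_t(x),a(p_{r+t})\tau_x\Phi\rangle.$$
Then $\varphi(0)=M(p_r)$. By Lemma 2.5,
$$\varphi(U)\le\beta\sup_K\sum_zp_{r+U}(z)g^K(z)\le C\int_U^\infty p_s(0)\,ds\le C/U,$$
where the supremum runs over sources of order one.

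Differentiate $\varphi$ and commute $\mathcal A_1$ past $a(p_{r+t})$ using (4.1). Acting on $x\mapsto\tau_x\Phi$, the operator $\mathcal A_1$ contributes $o(1)$. The term $a(\frac18\Delta p_{r+t})$ cancels against the time derivative of $p_{r+t}$. By Lemma 4.1 and (4.4),
$$\begin{aligned}-\varphi'(t)&=\sum_xp_{r+t}(x)\tilde\pi_t(x)+\sum_x\langle F_t(x),\mathcal N(p_{r+t})\tau_x\Phi\rangle+o(1)\\&\le q\,p_{r+t}(0)-c\,\mathcal D(t,r+t)+C(1+r+t)^{-5/2}+o(1).\end{aligned}$$
Integrate over $t,r\in[0,U]$. We have
$$\int_0^U\!\!\int_0^Up_{r+t}(0)\,dt\,dr\le\int_0^\infty\min\{s,U\}p_s(0)\,ds\le h(0)+C.$$
Therefore
$$\int_0^UM(p_r)\,dr\le q\,h(0)-c\int_0^U\!\!\int_0^U\mathcal D(t,r+t)\,dt\,dr+C+o(1).$$
Finally, $-\frac18\Delta h=\int_0^Up_r\,dr-Up_U$ and $M(p_U)\ge0$. So the left-hand side is at least $M(-\frac18\Delta h)$, and Lemma 4.2 gives the claim. ∎

### 4.4 Choice of test function

The integral of $p_{r+t}(0)$ over the region $\{1\le t\le U/2,\ t\le r\le2t\}$ is at least $c\Lambda^2$. By Lemma 4.3, for all large $T$ there are $t\in[1,U/2]$ and $s\in[2t,3t]$ with
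$$\mathcal D(t,s)\le\delta\,p_s(0),\qquad\delta=C(1+\kappa)/\Lambda.$$
Put
$$\psi=p_{s/2}/\sqrt{p_s(0)},\qquad F^0(x)=\psi(x)\tau_x\Phi,\qquad F=e^{-t\mathcal A_1/2}F^0.$$
Then $\|F\|\le\|F^0\|=1$. By translation covariance and (4.4), for large $T$,
$$\langle F^0,e^{-t\mathcal A_1}F^0\rangle=\sum_x\pi_t(x)\frac{p_s(x)}{p_s(0)}\ge1-2\delta.$$
For $y\geq0$, both $ye^{-y}$ and $(1-e^{-y/2})^2$ are at most $1-e^{-y}$. The spectral theorem therefore gives
$$\langle F,\mathcal A_1F\rangle\le2\delta/t,\qquad\|F-F^0\|^2\le2\delta.$$
Chebyshev's inequality gives $\sum_{x\notin B_R}\psi(x)^2\le Ct/R^2$. This is at most $1/100$ for $R=C''\sqrt t$, with a suitable constant $C''\ge2$.

Now take $\log U=C(1+\kappa)^2\varepsilon^{-2}$ with $C$ so large that $2\delta\le\min\{1/100,\varepsilon/(C'')^2\}$. Then $F$ is $R$-localized, $\langle F,\mathcal A_1F\rangle\le\varepsilon R^{-2}$, and $2\le R\le C''\sqrt U$. This proves Proposition 2.2. ∎

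## 5 Proof of Propositions 2.3 and 2.4: higher dimensions

In this section $d\ge5$, so that $\int dk\,\omega^{-2}<\infty$. Section 5.1 estimates the interaction between one path and the others. Section 5.2 shows that this interaction is harmless for large $\kappa$. Section 5.3 shows that, whenever it raises the growth rate, the walks stay within a bounded distance with positive probability. Section 5.4 combines this with sprinkling.

### 5.1 Decoupling

Define a commutative product by $\chi_A\diamond\chi_{A'}=1\{A\cap A'=\emptyset\}\chi_{A\cup A'}$. It respects $\preceq$ on functions with nonnegative coefficients.

Let $K=K^1+K^2$ on $[0,t]$, where $K^1$ comes from $\mathbf X'=(X^1,\dots,X^{p-1})$ and $K^2$ from $X^p$. Let $f_s^i,g_s^i$ be the past quantities of $K^i$, and $f_s^+,g_s^+$ the future quantities of $K$. Put
$$\Theta(s)=\langle f_s^+,f_s^1\diamond f_s^2\rangle,\qquad\mathcal E_s=\sum_z\big[K_s^1g_s^2+K_s^2g_s^1+g_s^+g_s^1g_s^2\big](z).$$
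Then $\Theta(0)=Z(K)$ and $\Theta(t)=Z(K^1)Z(K^2)$.

**Lemma 5.1.** $\ -\Theta'(s)\le C\,\mathcal E_s\Theta(s)$, *with $C$ independent of $p$.*

*Proof.* We drop the index $s$. By (2.2), $-\Theta'$ is the inner product of $f^+$ with
$$(L+V(K))(f^1\diamond f^2)-\big((L+V(K^1))f^1\big)\diamond f^2-f^1\diamond(L+V(K^2))f^2.$$

*Potential terms.* For $f,f'\succeq0$,
$$\begin{aligned}a_z^*(f\diamond f')&=(a_z^*f)\diamond f',\\ a_z(f\diamond f')&\preceq(a_zf)\diamond f'+f\diamond a_zf',\\ n_z(f\diamond f')&=(n_zf)\diamond f'+a_z^*(f\diamond a_zf').\end{aligned}$$
By (2.7) and Lemma 2.5,
$$V_z(f^1\diamond f^2)-(V_zf^1)\diamond f^2\preceq\beta g^2(z)(\sigma+a_z^*)(f^1\diamond f^2).$$
Since $a_zf^+\preceq\beta f^+$, the inner product with $f^+$ is at most $Cg^2(z)\Theta$. The same holds with the indices $1$ and $2$ exchanged. This accounts for the first two terms of $\mathcal E$.

*Exchange terms.* Each $\Sigma=\Sigma_{zz'}$ is an automorphism of $\diamond$. So the bond $\{z,z'\}$ contributes $\frac1{2d}(\Sigma-1)f^1\diamond(\Sigma-1)f^2$. We have
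$$(\Sigma-1)f=-(\chi_z-\chi_{z'})\diamond\big[(1-n_{z'})a_zf-(1-n_z)a_{z'}f\big]$$
and $(\chi_z-\chi_{z'})\diamond(\chi_z-\chi_{z'})=-2\chi_{\{z,z'\}}$. Lemma 2.5 therefore gives
$$(\Sigma-1)f^1\diamond(\Sigma-1)f^2\preceq4\beta^2g^1(z)g^2(z)\,a_z^*a_{z'}^*(f^1\diamond f^2).$$
Since $a_za_{z'}f^+\preceq\beta^2g^+(z)f^+$, summation over the bonds produces the third term of $\mathcal E$. ∎

### 5.2 Proof of Proposition 2.3

Put $\Gamma_s^i=\int_0^tp_{1+|s-r|}*K_r^i\,dr$. Then $g_s^i\le C\Gamma_s^i$ and $g_s^+\le C(\Gamma_s^1+\Gamma_s^2)$. Because $\int_0^\infty(1+r)^{5/4}p_{1+r}(0)\,dr<\infty$, the Cauchy–Schwarz inequality gives
$$\Gamma_s^2(z)^2\le C\int_0^t(1+|s-r|)^{-5/4}p_{1+|s-r|}(z-X_r^p)\,dr.$$
Integrating Lemma 5.1, we find
$$Z_{[0,t]}(\mathbf X)\le Z_{[0,t]}(\mathbf X')\,Z_{[0,t]}(X^p)\exp\int_0^tW_r(X_r^p)\,dr,\tag{5.1}$$
where the potential
$$W_r=C\int_0^tp_{1+|s-r|}*\Big[K_s^1+(\Gamma_s^1)^2+(1+|s-r|)^{-5/4}\Gamma_s^1\Big]ds$$
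depends only on $\mathbf X'$. The Fourier transforms of $K_s^1$, $(\Gamma_s^1)^2$ and $\Gamma_s^1$ are bounded in modulus by $p$, $\|\Gamma^1_s\|_2^2\le Cp^2$ and $2p/\omega$, respectively. Hence $|\hat W_r|\le Cp^2/\omega$ for all $r$ and all $\mathbf X'$. By Lemma 2.7,
$$\int_0^\infty ds\,\sup_{r,x}\sum_yG_s(y-x)W_r(y)\le Cp^2\int dk\int_0^\infty ds\,\frac{\hat G_s(k)}{\omega(k)}\le\frac{Cp^2}\kappa.$$

Expand the exponential in (5.1) into time-ordered integrals. In the $n$-th term, cut $Z_{[0,t]}(X^p)$ at the $n$ integration times, using (2.11) for a single path. The last piece has total mass $\hat G_\cdot(0)\le1$. Thus
$$e^{-\mu_1t}\,\mathrm E_0\Big[Z_{[0,t]}(X^p)e^{\int_0^tW_r(X_r^p)dr}\Big]\le\sum_{n\ge0}(Cp^2/\kappa)^n\le2$$
as soon as $\kappa\ge2Cp^2$. Induction on the number of walks gives $\mathbb Eu(0,t)^p\le2^pe^{p\lambda_1t}$.

On the other hand, (2.11) shows that $t\mapsto C\,\mathbb Eu(0,t)$ is submultiplicative. Hence $C\,\mathbb Eu(0,t)\ge e^{\lambda_1t}$, and the proposition follows. ∎

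### 5.3 The walks stay close

In the rest of the paper $p$ and the compact set $\mathcal I$ are fixed, and constants may depend on both. Let
$$D_R=\{\mathbf x:x_p-x_i\in B_R\text{ for some }i<p\}.$$

**Lemma 5.2.** *There are $R$ and $c_0>0$ such that the following holds for every $\kappa\in I_p\cap\mathcal I$. If $F^{(n)}$ are unit vectors with values in $\mathcal C_p$ and $\langle F^{(n)},\mathcal A_pF^{(n)}\rangle\to0$, then $\liminf_n\|1_{D_R}F^{(n)}\|^2\ge c_0$.*

*Proof.* By (2.5), $\delta=\mu_p-\mu_{p-1}-\mu_1>0$. The kernels
$$G_t^{(j)}(\mathbf x,\mathbf y)=e^{-\mu_jt}\mathrm E_{\mathbf x}[Z_{[0,t]}(\mathbf X);\mathbf X_t=\mathbf y]$$
for $j$ walks are the compressions of $e^{-t\mathcal A_j}$ to functions independent of $\eta$. So they are symmetric contractions on $\ell^2(\mathbb Z^{dj})$. Put $\mathcal G_{r,r'}=G_r^{(p-1)}\otimes G_{r'}^{(1)}$.

*Step 1: a Duhamel inequality.* Let $m$ be Lebesgue measure on $[0,\infty)$ plus a unit mass at $0$. Put
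$$w_{r,r'}(x)=\|p_{1+r}(\cdot-x)\,p_{1+r'}\|_2.$$
Then $\|w_{r,r'}\|_2=\|p_{1+r}\|_2\|p_{1+r'}\|_2$, which is $m\otimes m$-integrable because $d/4>1$.

By (2.1), $\sum_zg_s^+g_s^1g_s^2\le C\|g_s^1g_s^2\|_2$. Also $p_{1+r}\le C\min\{w_{0,r},w_{r,0}\}$. Hence Minkowski's inequality gives $\mathcal E_s\le C\bar{\mathcal E}_s$, where
$$\bar{\mathcal E}_s=\sum_{i<p}\int_{[0,s]^2}m(dr)\,m(dr')\,w_{r,r'}(X_{s-r}^i-X^p_{s-r'}).$$
By Lemma 2.5,
$$(f_s^1\diamond f_s^2)[A]\le f_s^1[\emptyset]f_s^2[\emptyset]\prod_{z\in A}\beta(g_s^1+g_s^2)(z).$$
As in the proof of (2.11), it follows that $\Theta(s)\le CZ_{[0,s]}(\mathbf X')Z_{[0,s]}(X^p)Z_{[s,t]}(\mathbf X)$. Insert this into the right-hand side of Lemma 5.1, integrate over $s$, and average over the paths. We obtain the inequality between kernels
$$G_t^{(p)}\le e^{-\delta t}\mathcal G_{t,t}+C\int_0^t\mathcal K_sG_{t-s}^{(p)}\,ds,\tag{5.2}$$
where
$$\mathcal K_s(\mathbf x,\mathbf y)=e^{-(\mu_{p-1}+\mu_1)s}\,\mathrm E_{\mathbf x}\big[\bar{\mathcal E}_sZ_{[0,s]}(\mathbf X')Z_{[0,s]}(X^p);\mathbf X_s=\mathbf y\big].$$
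The norms $\|\mathcal K_s\|$ are locally bounded in $s$.

*Step 2: the operator $\mathcal K=\int_0^\infty\mathcal K_s\,ds$.* We claim that, uniformly in $\kappa\in\mathcal I$,
$$\|\mathcal K\|\le C,\qquad\lim_{R\to\infty}\|\mathcal K1_{D_R^c}\|=0.\tag{5.3}$$
Cut $\mathbf X'$ at time $s-r$ and $X^p$ at time $s-r'$ by (2.11). This gives
$$\mathcal K\le C\sum_{i<p}\int m(dr)\,m(dr')\,\mathcal M_{r,r'}\,w_{r,r'}(x_i-x_p)\,\mathcal G_{r,r'},\qquad\mathcal M_{r,r'}=\int_{r\vee r'}^\infty\mathcal G_{s-r,s-r'}\,ds.$$
Take the Fourier transform in $x_p$. By Lemma 2.7, $\mathcal M=\mathcal M_{r,r'}$ becomes an operator-valued multiplier of norm at most $C/\omega(k)$. So for $w\in\ell^2(\mathbb Z^d)$ and $\phi\in\ell^2(\mathbb Z^{dp})$,
$$\|w(x_i-x_p)\mathcal M\phi\|\le\|w\|_2\Big\|\sup_{x_p}|\mathcal M\phi(\cdot,x_p)|\Big\|_2\le C\|w\|_2\int dk\,\frac{\|\hat\phi(\cdot,k)\|_2}{\omega(k)}\le C\|w\|_2\|\phi\|.$$
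By symmetry, $\|\mathcal M\,w(x_i-x_p)\|\le C\|w\|_2$. This proves the first claim in (5.3).

For the second claim, dominated convergence lets us fix $r,r'$. The part of $w_{r,r'}$ outside $B_{R/2}$ has $\ell^2$-norm tending to zero. For the part inside, it suffices to show that
$$\|1\{x_i-x_p\in B_{R/2}\}\,\mathcal G_{r,r'}1_{D_R^c}\|\to0.$$
The kernel $\mathcal G_{r,r'}$ is at most $e^{p(r+r')}$ times the kernel of the free walks. The two indicators force one of the walks to move a distance at least $R/4$. So the norm tends to zero by Schur's test.

*Step 3: conclusion.* For $F=F^{(n)}$ put $\psi_t(\mathbf x)=(e^{-t\mathcal A_p}F)(\mathbf x)[\emptyset]$. Equivalently, $\psi_t(\mathbf x)=e^{-\mu_pt}\mathrm E_{\mathbf x}\langle f_t^-,F(\mathbf X_t)\rangle$. By (2.11) and the spectral theorem,
$$G_t^{(p)}\psi_0\le\psi_t\le CG_t^{(p)}\psi_0,\qquad c\le\|\psi_0\|\le1,\qquad\|\psi_t-\psi_0\|^2\le t\langle F,\mathcal A_pF\rangle.$$
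Apply (5.2) to $\psi_0$. For fixed $t$ this yields
$$c\le Ce^{-\delta t}+C\liminf_n\|\mathcal K\psi_0\|.$$
Letting $t\to\infty$ removes the only term that involves $\delta$. Finally,
$$\|\mathcal K\psi_0\|\le\|\mathcal K\|\,\|1_{D_R}F\|+\|\mathcal K1_{D_R^c}\|,$$
so the lemma follows from (5.3) by taking $R$ large. ∎

### 5.4 Proof of Proposition 2.4

Fix $\kappa\in I_p\cap\mathcal I$, and take $R$ and $c_0$ from Lemma 5.2. We apply Lemma 3.1 with $\Pi=\mathrm P_0$, $r=1$ and $\Lambda_s=\bigcup_{i<p}(X_s^i+B_R)$. Then $J=\int_0^t1_{D_R}(\mathbf X_s)\,ds$.

Let $\mu^\varepsilon=\sup\operatorname{Sp}(H_p-\varepsilon1_{D_R})\ge\mu_p-\varepsilon$. By the statement following (2.3), there is a unit vector $F^\varepsilon$ with values in $\mathcal C_p$ such that
$$\langle F^\varepsilon,(H_p-\varepsilon1_{D_R})F^\varepsilon\rangle\ge\mu^\varepsilon-\varepsilon^2.$$
In particular, $\langle F^\varepsilon,\mathcal A_pF^\varepsilon\rangle\le\varepsilon+\varepsilon^2$. For small $\varepsilon>0$, Lemma 5.2 gives
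$$\mu^\varepsilon\le\mu_p-\varepsilon\|1_{D_R}F^\varepsilon\|^2+\varepsilon^2\le\mu_p-c_0\varepsilon/2.$$
By (2.3) and Jensen's inequality,
$$-\varepsilon\mathbb Q(J)\le\log\mathbb Q(e^{-\varepsilon J})=(\mu^\varepsilon-\mu_p)t+o(t).$$
Hence $\mathbb Q(J)\ge c_0t/2-o(t)$.

A new stirring path can enter $\Lambda_s$ only when one of $X^1,\dots,X^{p-1}$ jumps, which adds at most $|B_R|$ paths, or when a link touches $\Lambda_s$, which adds at most one. Under the unweighted law these events occur at bounded rates. So $e^N$ has mean at most $e^{C(1+t)}$ under that law. The density of $\mathbb Q$ is at most $e^{pt}$, and therefore $\mathbb Q(N)\le\log\mathbb Q(e^N)\le C(1+t)$.

Divide the inequality in Lemma 3.1 by $t$ and let $t\to\infty$. We obtain
$$\gamma_p\ge c\,\theta-C\theta^2\qquad\text{for all }\theta\in[0,1],$$
with constants that do not depend on $\kappa\in I_p\cap\mathcal I$. Choosing $\theta$ small completes the proof. ∎
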